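# A short proof of the codimension-two volume estimate for singular and critical sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Jiang proved that, for a solution of an elliptic equation with Hölder coefficients and doubling index at most $\Lambda$, the $r$-neighbourhood of the singular or critical set has volume at most $C^{\Lambda^2}r^2$. We give a short proof with the same dependence on $\Lambda$. At each critical point we find a thin cone around a 2-plane that meets the critical set at only $O(\Lambda^2)$ dyadic scales. An elementary count then gives the estimate. The only analytic inputs are Schauder estimates and the expansion of harmonic functions in homogeneous polynomials.

## 1. Introduction

Let $n\ge2$ and $0<\alpha<1$. Let $u$ be a weak solution in $B_2\subset\mathbb R^n$ of

$$\operatorname{div}(a\nabla u)+b\cdot\nabla u+cu=0,\tag{1}$$

where $a$ is symmetric and

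$$(1+\lambda)^{-1}I\le a\le(1+\lambda)I,\qquad |a^{ij}(y)-a^{ij}(z)|\le\lambda|y-z|^\alpha,\qquad |b^i|,|c|\le\lambda .$$

We write $B_r(E)$ for the $r$-neighbourhood of $E$, $|E|$ for its volume, and $\operatorname{avg}$ for a mean value. Constants $C$ depend only on $n,\lambda,\alpha$, and constants $C_n$ only on $n$. Both may change from line to line.

Call $x\in B_1$ a **$\Lambda$-doubling point** if $u-u(x)$ also solves (1) and

$$0<\operatorname{avg}_{B_{2s}(x)}(u-u(x))^2\le4^\Lambda\operatorname{avg}_{B_s(x)}(u-u(x))^2\qquad(0<s\le\tfrac12).\tag{2}$$

**Theorem 1.** *Let $Z\subset B_1$ be a set of $\Lambda$-doubling points at which $\nabla u=0$. Then*

$$|B_r(Z)|\le C^{\Lambda^2}r^2\qquad\text{for all }0<r\le1 .$$

This contains both forms of the main theorem of Huang and Jiang [HJ]:

- for general $c$, take the singular set $Z=\{x\in B_1:u(x)=|\nabla u(x)|=0\}$;
- for $c\equiv0$, take the critical set $Z=\{x\in B_1:\nabla u(x)=0\}$.

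They assume doubling of $u$, respectively of $u-u(x)$, on every ball $B_{2s}(x)\subset B_2$. Positivity in (2) then holds as well. Indeed, under their assumption a solution that is zero, respectively constant, near $x$ is so on $B_{2-|x|}(x)$. By connectedness it is so on all of $B_2$, a case they exclude.

### Previous results

For smooth coefficients, local finiteness of the $(n-2)$-dimensional measure is due to Han, Hardt and Lin [HHL] and to Hardt, M. and T. Hoffmann-Ostenhof, and Nadirashvili [HHHN]. For Lipschitz coefficients, Cheeger, Naber and Valtorta [CNV] proved a volume bound of order $r^{2-\varepsilon}$, and Naber and Valtorta [NV] proved the bound $C^{\Lambda^2}r^2$. Huang and Jiang [HJ] extended this to Hölder coefficients.

Jiang and Wang [JW] recently treated $\operatorname{div}(a\nabla u)=0$ with Dini coefficients, replacing the Green's function argument of [HJ] by a projection argument. The proofs in [NV], [HJ] and [JW] all go through four stages:

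1. almost monotonicity of a frequency or doubling index;
2. quantitative uniqueness of tangent maps;
3. quantitative cone splitting;
4. an inductive covering by stopping-time balls, controlled by Lipschitz graphs.

For harmonic functions much better bounds on the Hausdorff measure are now known. Shen and Zhuge [SZ] proved a near-quadratic bound in the doubling index, and Foster, Greilhuber, Jiang and Wang [FGJW] proved the sharp quadratic bound. These arguments use analyticity and do not give Theorem 1.

### What is new

The contribution is the proof. The constant is the same as in [HJ], although we need doubling only at the points of $Z$. There are three independent lemmas.

- **Lemma 1.** If each point of a set sees the rest of the set, inside a cone around a 2-plane, at only $K$ scales, then the volume estimate holds with a factor $C^K$.
- **Lemma 2.** On a suitable 2-plane, the gradients of finitely many homogeneous harmonic polynomials are quantitatively nonzero away from the origin.
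- **Lemma 3.** Around a doubling point, a list of $O(\Lambda)$ such polynomials describes $u$ at all but a few scales.

Stages 3 and 4 are replaced by the count in Lemma 1 and the averaging in Lemma 2. We never compare expansions at different centres, and there is no induction on the doubling index. Stages 1 and 2 are replaced by one linear recursion, in which the dominant degree is exactly monotone.

Section 6, which is not needed for Theorem 1, shows that the method also gives the estimate of [HJ] for the quantitative strata.

Several ingredients have precedents. Slicing by 2-planes adapted to a harmonic polynomial comes from [HHL] and [HHHN], where counting the points in a slice requires smooth coefficients. Induction on the number of scales at which a cone meets a set appears in Martikainen and Orponen [MO]. Summing the changes of projections onto spherical harmonics is an idea of Lin and Shen [LS], also used in [JW]. The dominant degree is the analogue of the central index in Wiman–Valiron theory. Lemma 2 is an elementary relative of propagation of smallness for gradients [LM], and of the estimates for $\nabla u/|\nabla u|$ in [SZ] and [FGJW]. No result from these papers is used below.

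### Standard facts

**Schauder estimates** [GT, §§8.5, 8.6, 8.11]. A weak solution $v$ of an equation of type (1) in $B_2$ is locally $C^{1,\alpha}$, and

$$\|v\|_{C^{1,\alpha}(B_1)}\le C\|v\|_{L^2(B_2)}.$$

If $w\in H^1_0(B_1)$ and $\Delta w=\operatorname{div}F+g$, then

$$\|w\|_{C^1(B_1)}\le C\big(\|F\|_{C^\alpha(B_1)}+\|g\|_{L^\infty(B_1)}\big).$$

**Harmonic expansions** [ABR, Chapters 5 and 8]. Put $\|f\|=(\operatorname{avg}_{B_1}f^2)^{1/2}$. The spaces $\mathcal H_i$ of homogeneous harmonic polynomials of degree $i\ge0$ are mutually orthogonal in $L^2(B_1)$. Let $\pi_i$ be the orthogonal projection onto $\mathcal H_i$. If $h\in L^2(B_1)$ is harmonic, then $h=\sum_i\pi_ih$ is its Taylor expansion. In particular, $\pi_i(h(t\,\cdot))=t^i\pi_ih$ for $0<t\le1$.

## 2. Counting

For a linear subspace $V\subset\mathbb R^n$, define the cone

$$X(V,\delta)=\{y:\operatorname{dist}(y,V)\le\delta|y|\}.$$

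A set of positive numbers **occupies at most $K$ scales** if it is covered by $K$ intervals of the form $(t,2t]$.

**Lemma 1.** *Let $E\subset B_1$, $r,\delta\in(0,1]$ and $1\le\ell\le n$. Suppose that for every $x\in E$ there is an $\ell$-dimensional subspace $V_x$ such that*

$$\{|z-x|:\ z\in E,\ |z-x|\ge r,\ z-x\in X(V_x,\delta)\}$$

*occupies at most $K$ scales. Then $|B_r(E)|\le C_n^{K+1}\delta^{-n^2-n}r^\ell$.*

*Proof.* Choose $N=N(n)$ so that every set of diameter $R$ can be split into $N$ pieces of diameter at most $R/4$. We first prove the following claim.

> If $G$ is finite and, for each $x\in G$, the distances from $x$ to the other points of $G$ occupy at most $K$ scales, then $\#G\le N^K$.

For $K=0$ this is clear. Let $K\ge1$ and let $G$ have diameter $R>0$. Each $x\in G$ is at distance at least $R/2$ from some point of $G$. An interval $(t,2t]$ containing that distance contains no number $\le R/4$. So each of the $N$ pieces of $G$ satisfies the hypothesis with $K-1$, and the claim follows by induction.

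Now let $F$ be a maximal subset of $E$ with mutual distances at least $r$. Let $Q_x$ be the orthogonal projection onto $V_x^\perp$. Split $F$ into at most $C_n\delta^{-n^2}$ classes, in each of which the matrices $Q_x$ differ by at most $\delta/2$ in operator norm.

In each class fix one of these matrices, $Q$. Since $Q(B_1)$ is a unit ball of dimension $n-\ell$, the class splits into at most $C_n(\delta r)^{\ell-n}$ groups $G$ with $\operatorname{diam}Q(G)\le\delta r/2$. For distinct $x,z$ in one group,

$$|Q_x(z-x)|\le\tfrac12\delta r+\tfrac12\delta|z-x|\le\delta|z-x| .$$

Thus $z-x\in X(V_x,\delta)$, and the claim gives $\#G\le N^K$. Hence $\#F\le C_nN^K\delta^{-n^2-n}r^{\ell-n}$. Since $B_r(E)\subset B_{2r}(F)$, the lemma follows. ∎

## 3. Choosing a plane

Let $\mathbb S=\partial B_1$.

**Lemma 2.** *Let $P_d\in\mathcal H_d$ and $\|P_d\|=1$ for $d=1,\dots,D$. There are a two-dimensional subspace $V$ and numbers $\mu_d\in(0,1]$ such that*

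$$|\nabla P_d|\ge\mu_d\ \text{ on }V\cap\mathbb S,\qquad\sum_{d=1}^D\log\frac1{\mu_d}\le C_nD^2 .$$

*Proof.* Fix $d$, and write $P=P_d$ and $M=\max_{\mathbb S}|\nabla P|$. Since $|P|\le M$ in $B_1$, we have $M\ge1$. Put

$$f=\log\frac M{|\nabla P|},\qquad g=\frac{|\nabla^2P|}{|\nabla P|},$$

with $f=\infty$ and $g=0$ where $\nabla P=0$. Matrices carry the Hilbert–Schmidt norm in this proof. Note that $f\ge0$ on $\mathbb S$.

*Step 1: $\operatorname{avg}_{\mathbb S}f\le C_nd$.* The polynomial $W=|\nabla P|^2/M^2$ is homogeneous of degree $2d-2$. Rotate so that $W(1,0,\dots,0)=1$. Then $W$ is monic of degree $2d-2$ in $y_1$.

For every $\zeta\in\mathbb C$, the mean of $\log|t-\zeta|$ over $t\in[-1,1]$ is at least that of $\log|t|$, which is $-1$. Factoring $W$ in $y_1$ therefore gives $\operatorname{avg}_{[-1,1]^n}\log W\ge-(2d-2)$. So the nonnegative function

$$2f(y/|y|)=(2d-2)\log|y|-\log W(y)$$

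has mean at most $C_nd$ over the cube. The same then holds over $B_1$, which proves Step 1.

*Step 2: $\operatorname{avg}_{\mathbb S}g\le C_nd$.* Where $\nabla P\ne0$, let $\nu=\nabla P/|\nabla P|$ and $H=\nabla^2P$. Then

$$|\nabla P|\,\nabla\nu=(I-\nu\nu^T)H .$$

In an orthonormal basis with last vector $\nu$, the right side is $H$ with its last row replaced by zero. Since $H$ is symmetric and trace-free, that row is determined by the others:

$$H_{ni}=H_{in}\quad(i<n),\qquad H_{nn}=-\sum_{i<n}H_{ii}.$$

Hence $g\le\sqrt n\,|\nabla\nu|$.

Consider a line parallel to the $k$-th axis on which $\nabla P\not\equiv0$. On it $\nabla P$ has fewer than $d$ zeros, and $|\nabla P|^3\partial_k\nu_i$ is a polynomial of degree less than $3d$. So the line splits into at most $4d$ intervals on which $\nu_i\in[-1,1]$ is monotone. Thus $\int|\partial_k\nu_i|\le8d$ along the line.

By Fubini, $\int_{B_1}g\le C_nd$. Since $g$ is homogeneous of degree $-1$, Step 2 follows.

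*Step 3: averaging.* On every great circle $\gamma$,

$$\sup_\gamma f\le\operatorname{avg}_\gamma f+\int_\gamma g .$$

To see this, apply the fundamental theorem of calculus to the smooth function $\log\big(M/\sqrt{|\nabla P|^2+\varepsilon}\big)$, whose gradient has length at most $g$, and let $\varepsilon\downarrow0$.

Take $\gamma=V\cap\mathbb S$ with $V$ uniformly random, and write $f_d$ for the function $f$ belonging to $P_d$. By Steps 1 and 2, the expectation of $\sup_\gamma f_d$ is at most $C_nd$. So some $V$ satisfies $\sum_d\sup_\gamma f_d\le C_nD^2$. Since $M\ge1$, we may take $\mu_d=\exp(-\sup_\gamma f_d)$. ∎

## 4. The solution around one point

Let $\Lambda\ge1$ and let $x$ be a $\Lambda$-doubling point. Put

$$A=a(x)^{1/2},\qquad v_j(y)=u(x+2^{-j}Ay)-u(x).$$

**Lemma 3.** *There are positive integers $j_0,D\le C\Lambda$, depending only on $n,\lambda,\alpha,\Lambda$, with the following property. The integers $j>j_0$ can be partitioned into intervals $I_1,\dots,I_D$, some possibly empty, and there are numbers $m_j>0$ and polynomials $P_d\in\mathcal H_d$ with $\|P_d\|=1$, such that*

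$$\|v_j/m_j-P_d\|_{C^1(B_{1/2})}\le C2^{-\alpha\tau_j}\qquad(j\in I_d).$$

*Here $\tau_j=\min\{j-\min I_d,\ \sup I_d-j\}$ is the distance from $j$ to the ends of its interval.*

*Proof.* Define the seminorm

$$[f]=\max_{i\ge0}\|\pi_if\|\le\|f\| .$$

The maximum is attained, by Bessel's inequality. For harmonic $h\in L^2(B_1)$ we have $\|h(\tfrac34\,\cdot)\|\le\sum_i(\tfrac34)^i[h]=4[h]$. Interior estimates then give

$$\|h\|_{C^1(B_{1/2})}\le C_n[h].\tag{3}$$

Set $m_j=[v_j]$, and let $d_j$ be the least degree with $\|\pi_{d_j}v_j\|=m_j$.

*Step 1: a linear recursion.* Let $j$ be so large that $2^{1-j}\sqrt{1+\lambda}\le1$. Comparing ellipsoids with balls and applying (2) a bounded number of times gives

$$0<\|v_{j-1}\|\le C^\Lambda\|v_j\| .$$

In $B_2$, the function $v_j$ solves a uniformly elliptic equation of type (1), with leading coefficient $a_j(y)=A^{-1}a(x+2^{-j}Ay)A^{-1}$ and

$$\|a_j-I\|_{C^\alpha(B_2)}+\|b_j\|_\infty+\|c_j\|_\infty\le C2^{-\alpha j}.$$

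Let $h_j$ be harmonic in $B_1$ and equal to $v_j$ on $\mathbb S$. Then

$$\Delta(v_j-h_j)=\operatorname{div}((I-a_j)\nabla v_j)-b_j\cdot\nabla v_j-c_jv_j .$$

The two Schauder estimates give

$$\omega_j:=\|v_j-h_j\|_{C^1(B_1)}\le C2^{-\alpha j}\|v_{j-1}\|\le C^\Lambda2^{-\alpha j}\|v_{j+1}\| .$$

By (3), $\|v_{j+1}\|\le\sup_{B_{1/2}}|v_j|\le C(m_j+\omega_j)$. For $j\ge C\Lambda$ the term $\omega_j$ can be absorbed, so $\|v_{j+1}\|\le Cm_j$. For such $j$ it follows that

$$\omega_j\le C^\Lambda2^{-\alpha j}m_j,\qquad 0<m_j\le\|v_j\|\le C^\Lambda\|v_{j+2}\|\le C^\Lambda m_{j+1}.$$

We can therefore choose first $D\le C\Lambda$ and then $j_0\le C\Lambda$ so that, for all $j\ge j_0$,

$$m_{j+1}\ge2^{-D}m_j,\qquad\omega_j\le2^{-D-4}\varepsilon_jm_j,\qquad\text{where }\varepsilon_j=2^{-\alpha(j-j_0)}.\tag{4}$$

Since $v_{j+1}=v_j(\cdot/2)$ and $\pi_i(h_j(\cdot/2))=2^{-i}\pi_ih_j$, we obtain for all $i\ge0$ and $j\ge j_0$

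$$\|\pi_iv_{j+1}-2^{-i}\pi_iv_j\|\le2\omega_j\le2^{-D-3}\varepsilon_jm_j.\tag{5}$$

*Step 2: the dominant degree is monotone.* Let $j\ge j_0$. Since $v_j(0)=0$ and $\pi_0h_j=h_j(0)$, we have $\|\pi_0v_j\|\le2\omega_j<m_j$. So $d_j\ge1$. Next, (4) and (5) with $i=d_{j+1}$ give

$$2^{-D}\le m_{j+1}/m_j\le2^{-d_{j+1}}+2^{-D-3},$$

so $d_{j+1}\le D$.

Now let $j>j_0$ and $d=d_j$. For every $i>d$, (5) gives

$$\|\pi_iv_{j+1}\|\le\tfrac58\,2^{-d}m_j<\tfrac78\,2^{-d}m_j\le\|\pi_dv_{j+1}\| .$$

Thus $d_{j+1}\le d_j$. Hence the sets $I_d=\{j>j_0:d_j=d\}$, for $1\le d\le D$, are intervals that partition $\{j>j_0\}$.

*Step 3: solving the recursion on $I_d$.* If $I_d$ is empty, choose any unit $P_d\in\mathcal H_d$. Otherwise let $j_-=\min I_d$ and $j_+=\sup I_d\le\infty$. For $j\in I_d$ put $q_{j,i}=\pi_iv_j/m_j$. Then $\|q_{j,i}\|\le1$, $\|q_{j,d}\|=1$ and $\varepsilon_j\le2^{-\alpha(j-j_-)}$.

Suppose $j,j+1\in I_d$. By (5) with $i=d$, we have $|m_{j+1}-2^{-d}m_j|\le2\omega_j$. In (5), write $\pi_iv_{j+1}=m_{j+1}q_{j+1,i}$ and replace $m_{j+1}$ by $2^{-d}m_j$. This gives

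$$\|q_{j+1,i}-2^{d-i}q_{j,i}\|\le\frac{4\omega_j}{2^{-d}m_j}\le\varepsilon_j .$$

There are three cases.

- If $i>d$, then $\|q_{j+1,i}\|\le\frac12\|q_{j,i}\|+\varepsilon_j$. Iterating forward from $j_-$ and using $\alpha<1$ gives $\|q_{j,i}\|\le C2^{-\alpha(j-j_-)}$.
- If $i<d$, then $\|q_{j,i}\|\le\frac12\|q_{j+1,i}\|+\frac12\varepsilon_j$. Iterating backward from $j_+$ gives $\|q_{j,i}\|\le2^{-(j_+-j)}+\varepsilon_j$. When $j_+=\infty$, start from an arbitrarily large index.
- If $i=d$, then $\|q_{j+1,d}-q_{j,d}\|\le\varepsilon_j$. Let $P_d=q_{j_+,d}$, or $P_d=\lim_jq_{j,d}$ when $j_+=\infty$. Then $\|P_d\|=1$ and $\|q_{j,d}-P_d\|\le C\varepsilon_j$.

Together these say that $[v_j/m_j-P_d]\le C2^{-\alpha\tau_j}$ for $j\in I_d$. Also $\omega_j/m_j\le\varepsilon_j\le2^{-\alpha\tau_j}$. Applying (3) to the harmonic function $h_j/m_j-P_d$ finishes the proof. ∎

## 5. Proof of Theorem 1

We may assume $Z\neq\emptyset$. Fix $x\in Z$. By (2), the mean of $(u-u(x))^2$ over $B_s(x)$ is at least a positive constant times $s^{2\Lambda}$ along $s=2^{-j}$. It is also $o(s^2)$, because $\nabla u(x)=0$. Hence $\Lambda\ge1$.

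**The cone.** Take $P_1,\dots,P_D$ from Lemma 3, and then $V$ and $\mu_d$ from Lemma 2. Put $\theta_d=16^{-d}\mu_d\le\frac1{16}$. Then

$$\sum_{d=1}^D\log\frac1{\theta_d}\le C_0\Lambda^2\tag{6}$$

for some $C_0=C_0(n,\lambda,\alpha)$. Since $\|P_d\|=1$, interior estimates give $|\nabla^2P_d|\le C_1$ in $B_{1/2}$, with $C_1=C_1(n)\ge2$. Set $\delta=e^{-C_0\Lambda^2}/C_1$. This number does not depend on $x$, and $C_1\delta\le\theta_d$ for every $d$.

Let $\mathcal A=\{\frac18<|y|\le\frac14\}$. If $y\in\mathcal A\cap X(V,\delta)$, its projection $y'$ onto $V$ satisfies $|y'|\ge\frac1{16}$ and $|y-y'|\le\delta$. By homogeneity,

$$|\nabla P_d(y)|\ge16^{1-d}\mu_d-C_1\delta\ge\theta_d\qquad\big(y\in\mathcal A\cap X(V,\delta)\big).\tag{7}$$

**Changing coordinates.** Every $z\in B_1\setminus\{x\}$ can be written uniquely as

$$z=x+2^{-j}Ay,\qquad j\in\mathbb Z,\quad y\in\mathcal A.\tag{8}$$

Both $A$ and $A^{-1}$ have operator norm at most $\sqrt{1+\lambda}$, so $|z-x|$ is comparable to $2^{-j}$. In particular $j\ge-C$, and the distances belonging to a single $j$ occupy at most $C$ scales. Moreover,

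$$z-x\in X\Big(AV,\frac\delta{1+\lambda}\Big)\quad\Longrightarrow\quad y\in X(V,\delta).\tag{9}$$

**Counting scales.** Let $z\in Z\setminus\{x\}$ satisfy the left side of (9). Then $\nabla v_j(y)=0$. There are at most $C\Lambda$ possible values $j\le j_0$. If instead $j\in I_d$, then (7) and Lemma 3 give

$$\theta_d\le|\nabla P_d(y)|\le C2^{-\alpha\tau_j}.$$

So $j$ lies within $C\log(1/\theta_d)$ of an end of $I_d$. Summing over $d$ and using (6), we find at most $C\Lambda^2$ possible values of $j$ in total.

Lemma 1 therefore applies to $Z$ with $\ell=2$, $V_x=AV$, aperture $\delta/(1+\lambda)$ and $K\le C\Lambda^2$. It gives

$$|B_r(Z)|\le C_n^{K+1}\Big(\frac{1+\lambda}{\delta}\Big)^{n^2+n}r^2\le C^{\Lambda^2}r^2 .\qquad∎$$

## 6. Supplement: the quantitative strata

Fix $0\le k\le n-2$ and $\eta>0$. Give $\mathbb S$ its normalized measure. Call a nonzero function $g$ on $\mathbb S$ **almost symmetric** if

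$$\big\|\,g/\|g\|_{L^2(\mathbb S)}-P\,\big\|_{L^2(\mathbb S)}^2\le\eta$$

for some homogeneous polynomial $P$ with $\|P\|_{L^2(\mathbb S)}=1$ that is translation invariant along a $(k+1)$-dimensional subspace.

The stratum $\mathcal S^k_{\eta,r}$ of [CNV] and [HJ] is the set of $z\in B_1$ such that

$$w\mapsto u(z+s\,a(z)^{1/2}w)-u(z)$$

is not almost symmetric for any $s$ with $r\le s\le(1+\lambda)^{-1/2}$.

**Theorem 2** (Huang–Jiang). *Suppose $c\equiv0$ and every point of $B_1$ is $\Lambda$-doubling. Then, for $0<r\le1$,*

$$|B_r(\mathcal S^k_{\eta,r})|\le C(n,\lambda,\alpha,\Lambda,\eta)\,r^{n-k}.$$

*Proof.* We may assume $\Lambda\ge1$. Let $D$ be as in Lemma 3. Steps 1 and 2 provide a substitute for Lemma 2.

*Step 1: a generic plane.* Let $P$ be a nonconstant homogeneous polynomial. Let $T_yP$ be the lowest-order nonzero homogeneous term of $P(y+\cdot)-P(y)$. Let $\Sigma(P)$ be the set of $y\ne0$ for which $T_yP$ is not invariant along any $(k+1)$-dimensional subspace. This set is invariant under dilations.

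Let $y\in\Sigma(P)$ and $p=\deg T_yP$. Then $p\ge2$, because $k+1\le n-1$. So the derivatives $\partial^\beta P$ with $|\beta|=p-1$ vanish at $y$. Any vector $\xi$ orthogonal to all their gradients at $y$ satisfies $\partial_\xi T_yP\equiv0$. Hence at least $n-k$ of these gradients are independent.

By the implicit function theorem, $\Sigma(P)$ lies in finitely many $k$-dimensional submanifolds of $\mathbb R^n\setminus\{0\}$. By Sard's theorem, almost every $(n-k)$-dimensional subspace $V$ is transversal to them. Then $V\cap\Sigma(P)$ is countable and dilation invariant, so it is empty.

*Step 2: uniformity.* We claim there is $\theta=\theta(n,k,D,\eta)\in(0,\frac18)$ such that every tuple $(P_1,\dots,P_D)$ as in Lemma 2 admits an $(n-k)$-dimensional subspace $V$ with the following property.

> Suppose that $\|v-P_d\|_{C^1(B_{1/2})}\le\theta$ for some $d$, that $y\in\mathcal A\cap X(V,\theta)$, and that $L$ is a matrix with $|L-I|\le\theta$. Then $w\mapsto v(y+sLw)-v(y)$ is almost symmetric for some $s\in[\theta,\frac18]$.

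For a fixed tuple, choose $V$ disjoint from every $\Sigma(P_d)$. If $v=P_d$, $y\in\overline{\mathcal A}\cap V$ and $L=I$, then Taylor expansion gives almost symmetry, with $\eta/2$ in place of $\eta$, for some $s\in(0,\frac18]$. With $\eta$ and the same $s$, it persists for all nearby $(v,y,L)$. Compactness of $\overline{\mathcal A}\cap V$ gives a $\theta$ for this tuple.

The same $V$ works with $\theta/2$ for all nearby tuples. The set of tuples is compact, so the claim follows.

*Step 3: counting scales.* Fix $x\in\mathcal S^k_{\eta,r}$. Take its tuple from Lemma 3 and $V$ from Step 2. Suppose that

$$z\in\mathcal S^k_{\eta,r},\qquad|z-x|\ge r,\qquad z-x\in X\big(AV,\theta/(1+\lambda)\big).$$

Write $z$ as in (8). As in (9), $y\in\mathcal A\cap X(V,\theta)$. Put $L=A^{-1}a(z)^{1/2}$. Then $|L-I|\le C2^{-\alpha j}$ and

$$v_j(y+sLw)-v_j(y)=u\big(z+2^{-j}s\,a(z)^{1/2}w\big)-u(z).$$

Choose $j_1\ge j_0$, depending only on $n,\lambda,\alpha,\Lambda,\theta$, so that $j>j_1$ implies $|L-I|\le\theta$ and $2^{-j}\le(1+\lambda)^{-1/2}$. At least one of the following must hold, since otherwise Lemma 3 and Step 2 would give $z\notin\mathcal S^k_{\eta,r}$:

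- $j\le j_1$;
- $j>j_1$ and $C2^{-\alpha\tau_j}>\theta$;
- $2^{-j}\theta<r$.

Each alternative allows only a bounded number of values of $j$, independently of $x$ and $r$. For the last one, use $r\le|z-x|\le C2^{-j}$. Lemma 1 with $\ell=n-k$ completes the proof. ∎
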